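\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fu}{\mathfrak u}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\RH}{\mathrm H}
\newcommand{\CS}{\mathcal S}
\newcommand{\CE}{\mathcal E}
\newcommand{\CL}{\mathcal L}
\newcommand{\CD}{\mathcal D}
\newcommand{\sC}{\mathsf C}
\newcommand{\bH}{\mathbf H}
\newcommand{\bX}{\mathbf X}
\newcommand{\eps}{\varepsilon}
\newcommand{\wot}{\mathbin{\widehat\otimes}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Rea}{Re}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
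\numberwithin{equation}{section}

\title[Splitting of Schwartz homology]{Splitting and Hausdorffness of Schwartz homology for reductive actions on affine varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let a real reductive group $H$ act algebraically on a smooth real affine variety $X$, and let $V$ be a Casselman--Wallach representation of a real reductive group that contains $H$ as a reductive subgroup. We show that the Koszul complex computing the Schwartz homology of $\CS(X)\wot V$ splits continuously, so that all of its homology spaces are Hausdorff. No finiteness of orbits or of multiplicities is assumed.
\end{abstract}

\section{Introduction}

By a real reductive group we mean a Lie group $G$ with a homomorphism $G\to\mathbf G(\R)$ that has finite kernel and open image, where $\mathbf G$ is a reductive algebraic group over $\R$. A reductive subgroup is a closed subgroup $H$ that maps onto an open subgroup of $\bH(\R)$, for some reductive algebraic subgroup $\bH\subset\mathbf G$. The Lie algebra of $G$ is written $\g_0$ and its complexification $\g$, and likewise for other groups. Representations are smooth Fr\'echet representations of moderate growth. Those that are admissible and of finite length are called Casselman--Wallach representations.

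Let $K_H$ be a maximal compact subgroup of $H$, and let $W$ be a representation of $H$. The Schwartz homology $\RH^\CS_\bullet(H,W)$ is the homology of the Koszul complex
\begin{equation}\label{koszul}
\bigl(\wedge^\bullet(\h/\fk_H)\otimes W\bigr)^{K_H},
\end{equation}
with the subquotient topology \cite[Theorem 7.7]{CS}. In degree zero it is the space of coinvariants $W/\sum_{g\in H}(g-1)W$. It is Hausdorff exactly when the differential has closed image.

We call a complex $(\sC,d)$ of Fr\'echet spaces \emph{split} if there is a continuous linear map $h:\sC\to\sC$, of degree opposite to that of $d$, such that
\[
dhd=d.
\]
In that case $dh$ and $1-hd$ are continuous projections onto $\Img d$ and $\Ker d$. The homology is then Hausdorff and is isomorphic to a complemented subspace of $\sC$.

Januszewski, Sun and Ying \cite{JSY} showed that $\Img d\hookrightarrow\Ker d$ splits for the $\fu$-cohomology of every smooth representation of a compact group, where $\fu$ is the nilradical of a parabolic subalgebra. Their motivation was a conjecture of Vogan \cite[Conjecture 10.3]{Vo} on representations of finite length. For results in finite length, see \cite{BrC} for the minimal and maximal globalizations and \cite{XY} for real parabolic subalgebras. They also asked what remains true for representations of infinite length of a noncompact group.

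Some hypothesis is needed there (Remark \ref{counter}). In practice, representations of infinite length arise in two ways: as restrictions from a larger group, and as Schwartz spaces of varieties. The Hausdorffness results that we know of in the literature for these rest on a finiteness property or on an explicit filtration. Homology is Hausdorff when it is finite-dimensional, and when the representation is relatively projective \cite{CS}. Actions with finitely many orbits are treated, under further hypotheses, in \cite{AGKL,BaC}. Geng and Xue \cite{GX} treat the Weil representation of a dual pair. For a general quotient stack, Sakellaridis \cite{Sa} defines the Schwartz space by dividing by the closure of the image of the differential.

The following theorem covers both kinds of representations, for all reductive subgroups and all smooth affine varieties. We write $\CS(X)$ for the space of Schwartz functions on a Nash manifold $X$ \cite{AG08}.

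\begin{thm}\label{main}
Let $H$ be a reductive subgroup of a real reductive group $G$, and let $V$ be a Casselman--Wallach representation of $G$. Let $\bX$ be a smooth affine $\bH$-variety over $\R$, and put $X=\bX(\R)$ and $W=\CS(X)\wot V$.

\noindent (a) The complex \eqref{koszul} is split.

\noindent (b) Every $\RH^\CS_i(H,W)$ is a Hausdorff nuclear Fr\'echet space, whose continuous dual is $\RH^i(\h,K_H;W')$. In particular, a vector of $W$ is a finite sum of vectors $(g-1)w$ if and only if every $H$-invariant continuous functional annihilates it.
\end{thm}

Replacing $G$ by $G\times H$, one may tensor $W$ with any Casselman--Wallach representation of $H$. This gives the same result for the cochain complex, by Poincar\'e duality. It also gives the result for Schwartz sections of an algebraic equivariant vector bundle on $\bX$, since such a bundle is a summand of a trivial one. The proof applies equally to Schwartz measures. So for the quotient of a smooth affine variety by a reductive group, the closure taken in \cite{Sa} is unnecessary.

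The theorem has the following consequences for nilradicals.

\begin{cor}\label{nil}
Let $H$ and $W$ be as in Theorem \ref{main}.

\noindent (a) If $Q$ is a parabolic subgroup of $H$, and $\sigma$ is a Casselman--Wallach representation of its Levi quotient, then $\RH^\CS_\bullet(Q,W\wot\sigma)$ is Hausdorff.

\noindent (b) Suppose that $H$ is connected, semisimple and of Hermitian type, and let $\fk_H\oplus\fu$ be a parabolic subalgebra of $\h$ with nilradical $\fu$. Then every $K_H$-isotypic component of $\RH^\bullet(\fu,W)$ is Hausdorff.
\end{cor}

Part (b) is a partial answer to the question of \cite{JSY}. We do not prove that the whole space $\RH^\bullet(\fu,W)$ is Hausdorff, which would require estimates uniform in the $K_H$-type. Nor do we treat other $\theta$-stable parabolic subalgebras.

The analytic part of the proof is the case where $X$ is a point. The spectral gap that integrality provides in \cite{JSY} is not available, and we use two other mechanisms. First, conjugating the differential by a large Sobolev weight is a deformation in the sense of Witten \cite{Wi}, with the weight acting as an escape function as in \cite{FS}. It confines nearly harmonic chains to the Kempf--Ness set of the nilpotent cone. Second, we study the best constant in a closed range inequality, regularized as in \cite{KoN}, and vary an extremal by elements of $\mathrm U(\g)^\h$. These commute with the differential. The Jacobson--Morozov theorem shows that they can always lower the frequency, and this forces the extremal to have bounded frequency. The splitting then follows from a theorem of Vogt and Wagner. The passage to a general $X$ uses Luna slices, as in \cite{AG09,Sa}, together with a compactification of the quotient.

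\begin{rmk}\label{counter}
Neither statement holds for arbitrary representations. On the smooth vectors of $L^2(\R)$, the generator of translations has dense, non-closed image. For $H=\mathrm{SL}_2(\R)$, take the smooth vectors in the Hilbert sum of the non-spherical unitary principal series with parameters $\sqrt{-1}/n$, $n\ge1$. The weight spaces of weights $\pm1$ are copies of $\ell^2$, and a generator of $\fu$ maps one to the other by a diagonal operator with entries of size $1/n$. So an isotypic component of the $\fu$-cohomology is not Hausdorff.
\end{rmk}

\section{Sobolev spaces of Casselman--Wallach representations}\label{sec:sob}

We first recall two invariants of a Fr\'echet space with increasing fundamental seminorms $|\cdot|_n$ and unit balls $U_n$:
\begin{align*}
(\mathrm{DN})&:\quad \exists p\ \forall q\ \exists n,C:\quad |\cdot|_q^2\le C|\cdot|_p|\cdot|_n,\\
(\Omega)&:\quad \forall p\ \exists q\ \forall n\ \exists m,C:\quad U_q\subset C\delta^{-m}U_n+\delta U_p\quad(0<\delta\le1).
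\end{align*}
Property (DN) passes to closed subspaces, and $(\Omega)$ passes to quotients. The Vogt--Wagner theorem states that a short exact sequence of nuclear Fr\'echet spaces splits if the subspace has $(\Omega)$ and the quotient has (DN) \cite[\S\S29--30]{MV}.

Call a space \emph{standard} if it is isomorphic to a complemented subspace of $\CS(\R)$. Standard spaces are nuclear, have both properties, and are stable under $\wot$. Examples are $\CS(\R^n)$ and the smooth sections of a vector bundle on a compact manifold.

\begin{lem}\label{criterion}
A bounded complex of standard spaces is split if and only if its homology $\RH$ is Hausdorff and has {\rm(DN)} and $(\Omega)$.
\end{lem}
\begin{proof}
If the complex is split, then $\RH$ is standard. Conversely, $\Img d$ is both a closed subspace and a quotient of $\sC$, so it has both properties. Hence $\Ker d\cong\Img d\oplus\RH$, and this space has $(\Omega)$. Therefore $d:\sC\to\Img d$ has a continuous linear right inverse and $\Ker d$ is complemented. Compose the right inverse with a projection onto $\Img d$, and take the component of the correct degree.
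\end{proof}

Sections \ref{sec:sob}--\ref{sec:max} are devoted to the following result.

\begin{thm}\label{core}
Let $H$ be a reductive subgroup of $G$, let $\fc_0$ be the Lie algebra of a compact subgroup of $H$, and let $(\pi,V)$ be a Casselman--Wallach representation of $G$. Then the relative Lie algebra chain complex
$\sC=(\wedge^\bullet(\h/\fc)\otimes V)^{\fc}$ is split.
\end{thm}

Until the end of Section \ref{sec:max} we may assume that $G$ and $H$ are connected. By a theorem of Mostow, there is a Cartan involution $\theta$ of $G$ that preserves $H$ and fixes $\fc_0$ pointwise. Put $K=G^\theta$. Fix an invariant symmetric form $B$ on $\g_0$ such that $\ip\xi\zeta=-B(\xi,\theta\zeta)$ is positive definite. Extend $B$ bilinearly and $\ip{\,}{\,}$ sesquilinearly to $\g$.

Let $P$ be a minimal parabolic subgroup with nilradical $\mathfrak n_0$, and let $\mathcal N=\mathrm{Ad}(K)\mathfrak n_0$ be the nilpotent cone. Put
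\[
\Sigma=\bigl\{\xi\in\mathcal N:\ |\xi|=1,\ \ B(Z,\xi)=\ip{[Z,\xi]}{\xi}=0\ \text{ for all }Z\in\h_0\bigr\}.
\]
For a rational function $F$ on $\g$, define $\nabla F$ by $dF=B(\nabla F,\cdot)$, and put
\[
\CL F(\xi)=|\xi|^{-2}\,\ip{[\nabla F(\xi),\xi]}{\xi}.
\]
The operator $\CL$ obeys the Leibniz rule.

By Casselman's subrepresentation theorem and the Casselman--Wallach theorem \cite{Wa}, $V$ is a closed subrepresentation of the space of smooth sections of a homogeneous vector bundle on $G/P$. Fix a $K$-invariant $L^2$ inner product on the sections. We use classical pseudodifferential operators on this bundle \cite{Sh}.

For $Z\in\g_0$, the operator $-i\pi(Z)$ has principal symbol $B(Z,\mu)$, where $\mu:T^*(G/P)\to\mathcal N$ is the moment map. For an orthonormal basis $(Y_j)$ of $\fk_0$, put
\[
N=\Bigl(1-2\sum\pi(Y_j)^2\Bigr)^{1/2},\qquad \|v\|_t=\|N^tv\|\quad(t\in\mathbb Z).
\]
Since $B(\mu,\mu)=0$, the operator $N$ is elliptic with principal symbol $|\mu|$. The orthogonal projection $\Pi$ onto $V$ commutes with $K$, hence with $N$. In particular $V$ and $\sC$ are standard.

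Let $\Psi^m$ be the span of the restrictions to $V$ of the products $\Pi T_1\Pi T_2\cdots\Pi T_n$, where the $T_j$ are pseudodifferential operators whose orders have sum at most $m$. Then $\Psi^m\Psi^{m'}\subset\Psi^{m+m'}$, the space $\Psi^m$ is stable under adjoints, and its elements are bounded from $\|\cdot\|_{t+m}$ to $\|\cdot\|_t$.

A pseudodifferential operator is called \emph{scalar} if it preserves $V$ and its principal symbol is a scalar function of $\mu$. We regard that symbol as a function on $\mathcal N\setminus0$. For a real homogeneous polynomial $p$ of degree $l$ on $\g_0$, let $\Op(p)$ be $(-i)^l$ times the action of its symmetrization in $\mathrm U(\g)$. It is scalar of order $l$, with symbol $p$. If $p$ is $\h$-invariant, then $\Op(p)$ commutes with $\pi(\h)$. We write $T_t=N^tTN^{-t}$ for any operator $T$.

\begin{lem}\label{calculus}
Let $S$ be scalar of order $l$, with real symbol.

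\noindent (a) We have $S-S^*\in\Psi^{l-1}$ and $[S,\Psi^m]\subset\Psi^{l+m-1}$.

\noindent (b) The operator $\dot S=[N,S]N^{-1}$ is scalar of order $l-1$, and $S_t\equiv S+t\dot S$ modulo $\Psi^{l-2}$. If $S=\Op(p)$, then $\dot S$ has symbol $-i\CL p$.
\end{lem}
\begin{proof}
The first assertion of (a) is clear. Since $S$ preserves $V$, we have
\[
[S,\Pi]=-\Pi S(1-\Pi)=-\Pi(S-S^*)(1-\Pi),
\]
where the adjoint is taken on all sections. Commutators of $S$ with pseudodifferential operators also drop one order, so the Leibniz rule gives the second assertion.

In (b), only the formula for the symbol needs comment. Conjugation by $\pi(g)$ takes the symbol $F(\xi)$ to $F(\mathrm{Ad}(g)^{-1}\xi)$. Differentiating gives the formula for linear $p$, and the Leibniz rule gives it in general.
\end{proof}

We tensor these operators with matrices on the exterior algebra, keeping the notation $\Psi^m$; scalar operators act on the factor $V$ only. All operators that we apply to $\sC$ will commute with $\fc$. Let $\sC^t$ be the completion of $\sC$ for $\|\cdot\|_t$. The inclusions $\sC^{t+1}\subset\sC^t$ are compact, and $\sC^{-t}$ is the antidual of $\sC^t$.

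For $k\ge1$ and $0<\delta\le1$, put $R=(1+\delta N^k)^{-1}$. Both $R$ and $1-R$ are contractions on every $\sC^t$. For $T\in\Psi^m$,
\begin{equation}\label{moll}
[R,T]=-(1-R)\,N^{-k}[N^k,T]\,R,\qquad N^{-k}[N^k,T]\in\Psi^{m-1}.
\end{equation}

\begin{lem}\label{fried}
(a) If $T_1,\dots,T_n\in\Psi^1$ and $v,T_1v,\dots,T_nv\in\sC^0$, then $v$ is a limit of elements of $\sC$ in the corresponding graph norm.

\noindent (b) If $A\in\Psi^0$ is invertible on $\sC^0$, then $A^{-1}$ preserves $\sC^j$ for all $j\ge0$.
\end{lem}
\begin{proof}
By \eqref{moll}, $Rv\in\sC^1$ tends to $v$ in the graph norm as $\delta\to0$. This proves (a). If $v\in\sC^j$ and $Av\in\sC^{j+1}$, then \eqref{moll} shows that $AN^{j+1}Rv$ is bounded in $\sC^0$ as $\delta\to0$. Hence $v\in\sC^{j+1}$, and (b) follows by induction.
\end{proof}

\emph{From now on, $c$ and $C$ denote positive constants independent of the parameters $r,s,t,\eps,\delta,\tau$ below. Constants $C_*$ may depend on $r,s,t,\tau$, but not on $\eps$ or $\delta$.}

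Let $(Z_j)$ be a basis of the orthogonal complement of $\fc_0$ in $\h_0$. The differential of $\sC$ has the form
\[
d=\sum_je_j\otimes\pi(Z_j)+(\text{a constant matrix}),
\]
where $e_ie_j+e_je_i=0$ and $e_i^*e_j+e_je_i^*=\delta_{ij}$. The operator $\eta_j=[N,\pi(Z_j)]N^{-1}$ is scalar of order $0$, with real symbol $|\xi|^{-2}\ip{[Z_j,\xi]}\xi$. We have $d_t\equiv d+t\sum e_j\eta_j$ modulo $\Psi^{-1}$. So for every fixed integer $l$,
\begin{equation}\label{shift}
\|(d_{t+l}-d_t)v\|+\|(d_{t+l}-d_t)^*v\|\le C\|v\|+C_*\|v\|_{-1}.
\end{equation}
Write $d_t^*=(d_t)^*=N^{-t}d^*N^t$ and $\CE_t(v)=\|d_tv\|^2+\|d_t^*v\|^2$.

\begin{lem}\label{witten}
Let $S$ be scalar of order $0$, with a real symbol that is positive on $\Sigma$. Then for all $t\ge1$ and $v\in\sC$,
\[
\Rea\ip{Sv}v\ge\Bigl(c-\frac Ct\Bigr)\|v\|^2-\frac C{t^2}\,\CE_t(v)-C_*\|v\|_{-1}^2.
\]
\end{lem}
\begin{proof}
Put $A_j=\pi(Z_j)+t\eta_j$ and $D=\sum e_jA_j$. Then
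\[
D^*D+DD^*=\sum_jA_j^*A_j+\sum_{i,j}e_je_i^*[A_j,A_i^*].
\]
By Lemma \ref{calculus},
\begin{align*}
A_j^*A_j&=\pi(Z_j)^*\pi(Z_j)+t^2\eta_j^*\eta_j+tT_j,\\
[A_j,A_i^*]&\equiv-\pi([Z_j,Z_i])+T_{ij}+tT'_{ij}\pmod{\Psi^{-1}},
\end{align*}
with $T_j,T_{ij},T_{ij}'\in\Psi^0$ independent of $t$.

Since $v$ is $\fc$-invariant, $\|\pi(Z)v\|\le C\|v\|$ for each fixed $Z\in\fc_0$. Hence $\|\pi([Z_j,Z_i])v\|\le C\sum_l\|\pi(Z_l)v\|+C\|v\|$. Moreover $d_t-D$ is a fixed matrix modulo $\Psi^{-1}$. Absorbing the bracket terms, we obtain
\begin{equation}\label{bochner}
\sum_j\|\pi(Z_j)v\|^2+t^2\sum_j\|\eta_jv\|^2\le C\CE_t(v)+Ct\|v\|^2+C_*\|v\|_{-1}^2.
\end{equation}

Extend $(Z_j)$ by a basis of $\fc_0$. The new $\eta_j$ vanish because $\fc\subset\fk$, so \eqref{bochner} persists. The common zero set of the symbols of the $N^{-1}\pi(Z_j)$ and the $\eta_j$ on the unit sphere of $\mathcal N$ is $\Sigma$. By compactness and G\aa rding's inequality,
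\[
\Rea\ip{Sv}v\ge c\|v\|^2-C\sum_j\bigl(\|\pi(Z_j)v\|_{-1}^2+\|\eta_jv\|^2\bigr)-C\|v\|_{-1}^2.
\]
Finally, $\|\pi(Z_j)v\|_{-1}^2\le t^{-2}\|\pi(Z_j)v\|^2+C_*\|v\|_{-1}^2$. Now apply \eqref{bochner}.
\end{proof}

\section{Invariant polynomials and the nilpotent cone}\label{sec:inv}

The next proposition supplies the variations used in Section \ref{sec:max}. It is the only point in the proof of Theorem \ref{core} where we need $H$ to be algebraic.

\begin{prp}\label{nontrap}
There are an integer $k\ge1$ and finitely many real homogeneous $\h$-invariant polynomials $p_j,q_j$ on $\g_0$, of degrees $k$ and $k+1$ respectively, such that
\[
\sum_jp_j^2>0\quad\text{and}\quad\sum_j\bigl(p_j\CL q_j-q_j\CL p_j\bigr)>0\qquad\text{on }\Sigma.
\]
\end{prp}
\begin{proof}
If $\Sigma$ is empty, take $k=1$ and no polynomials. Otherwise, write $\bH$ for the connected complex group with Lie algebra $\h$, acting on $\g$. It is stable under Hermitian adjoints. Let $U$ be its subgroup of unitary elements.

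A vector $\xi$ is called minimal if $\ip{[Z,\xi]}\xi=0$ for all $Z\in\h$. By \cite{KN}, the orbit of a minimal vector is closed, and the minimal vectors in that orbit form one $U$-orbit. Every $\xi\in\Sigma$ is minimal and nonzero, so some invariant of positive degree is nonzero at $\xi$. Taking a sum of even powers of real generators, we get a real homogeneous invariant $f$, of degree $e>0$, that is positive on $\Sigma$.

The reductive group $\widetilde\bH=\bH\times\C^\times$ acts on the affine variety $\g_f=\{f\ne0\}$, with $\C^\times$ acting by scalars. Fix $\xi\in\Sigma$. Its orbit $\mathcal O=\widetilde\bH\xi$ is closed in $\g_f$, because $\bH\xi$ is closed and $f$ determines the scalar up to a root of unity. The stabilizer $\Gamma$ of $\xi$ in $\widetilde\bH$ is therefore reductive.

By the Jacobson--Morozov theorem, the affine space $\{Y\in\g:[Y,\xi]=\xi\}$ is nonempty. It is stable under $\Gamma$, acting through the projection to $\bH$, so it contains a fixed point $Y$. For $Z\in\h$ we have
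\[
B(Y,[Z,\xi])=-B(Z,\xi)=0,\qquad B(Y,\xi)=B(Y,[Y,\xi])=0.
\]
Thus $\lambda g\xi\mapsto B(gY,\cdot)$, for $(g,\lambda)\in\widetilde\bH$, is a well-defined section of the conormal bundle of $\mathcal O$. It is an element of $I/I^2$, where $I\subset\C[\g_f]$ is the ideal of $\mathcal O$, and it is $\bH$-invariant and homogeneous of degree one. By complete reducibility it lifts to an element $F\in I$ with the same two properties. Then $\nabla F(\xi)=Y$, so $\CL F(\xi)=1$. Passing to the real part, we may assume that $F$ has real coefficients.

By compactness, there are finitely many such functions $F_j$ with $\max_j\CL F_j>0$ on $\Sigma$. Each $\CL F_j$ is invariant under $U\times\C^\times$.

Let $\mathcal R$ be the algebra of real $\widetilde\bH$-invariants in $\C[\g_f]$. If two points of $\Sigma$ are not separated by $\mathcal R$, their closed $\widetilde\bH$-orbits coincide. Being minimal, they are then conjugate under $U\times\C^\times$, and so $\CL F_j$ takes the same value at both. By the Stone--Weierstrass theorem, $\max(\CL F_j,0)$ is a uniform limit on $\Sigma$ of elements of $\mathcal R$. Hence there are $\phi_j\in\mathcal R$ with $\sum\phi_j^2\,\CL F_j>0$ on $\Sigma$.

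For large $m$, the functions $p_j=f^m\phi_j$ and $q_j=p_jF_j$ are polynomials of degrees $k=me$ and $k+1$. Since $p_j\CL q_j-q_j\CL p_j=p_j^2\CL F_j$, they have the required properties.
\end{proof}

From now on we fix these data, and write $p_j,q_j$ also for $\Op(p_j),\Op(q_j)$. These operators commute with $d$. The operators
\begin{equation}\label{DS}
\Delta=\sum_jp_j^2\qquad\text{and}\qquad S=i\sum_j(\dot q_jp_j-\dot p_jq_j)
\end{equation}
are scalar of order $2k$, and their symbols are real and positive on $\Sigma$.

\section{A maximum principle and the splitting}\label{sec:max}

\begin{prp}\label{estimate}
There are integers $r_0\ge1$ and $\kappa\ge2$ such that, for all $r\ge r_0$ and $s=\kappa r$,
\[
|\ip{dw}u|\le C_*\|dw\|_s\,\|d^*u\|_{-r}\qquad(w,u\in\sC).
\]
\end{prp}
\begin{proof}
For $0<\eps\le1$ put
\[
Jw=(N^sdw,\ \eps N^{s+1}w),\qquad J'u=(N^{-r}d^*u,\ \eps N^{1-r}u).
\]
Let $\sigma=\sigma(\eps)$ be the supremum of $|\ip{dw}u|$ subject to $\|Jw\|=\|J'u\|=1$. It suffices to show that $\sigma$ stays bounded as $\eps\to0$. We may restrict attention to those $\eps$ for which $\sigma\ge1$.

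\emph{Step 1: the extremal pair.} The norms $\|Jw\|$ and $\|J'u\|$ are equivalent to those of $\sC^{s+1}$ and $\sC^{1-r}$, on which the form $\ip{dw}u$ is compact. So the supremum is attained at a pair $(w,u)$ with $\ip{dw}u=\sigma$. The Hermitian form
\begin{equation}\label{form}
\mathcal B(w',u')=\|Jw'\|^2+\|J'u'\|^2-2\sigma^{-1}\Rea\ip{dw'}{u'}
\end{equation}
is nonnegative and vanishes at $(w,u)$. Writing $x=(x_1,x_2)=Jw$ and $y=(y_1,y_2)=J'u$, we get
\begin{equation}\label{EL}
J^*x=\sigma^{-1}d^*u,\qquad J'^*y=\sigma^{-1}dw.
\end{equation}
The operators $N^{-s-1}J^*JN^{-s-1}$ and $N^{r-1}J'^*J'N^{r-1}$ lie in $\Psi^0$ and are bounded below by $\eps^2$. By \eqref{EL} and Lemma \ref{fried}(b), if $N^{s+1}w$ and $N^{1-r}u$ lie in $\sC^j$, then they lie in $\sC^{j+s-r+1}$. Hence $w,u\in\sC$.

The definitions and \eqref{EL} give
\begin{equation}\label{system}
\begin{aligned}
x_1&\in d_s\sC,& d_s^*x_1&=-\eps Nx_2+\sigma^{-1}N^{r-s}y_1,\\
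x_2&\in d_{s+1}^*\sC,& d_{s+1}x_2&=\eps Nx_1,\\
y_1&\in d_r^*\sC,& d_ry_1&=-\eps Ny_2+\sigma^{-1}N^{r-s}x_1,\\
y_2&\in d_{r-1}\sC,& d_{r-1}^*y_2&=\eps Ny_1.
\end{aligned}
\end{equation}
Put
\[
\alpha=\|x\|_k,\qquad\beta=\|y\|_k,\qquad\gamma=\|x\|_{k-1}+\|y\|_{k-1}.
\]
We write $\rho$ for any nonnegative quantity bounded by $C_*\gamma(\alpha+\beta)$.

\emph{Step 2: the extremal is nearly harmonic.} By \eqref{system},
\begin{align*}
\eps\|x\|_{k+1}^2
&=\ip{N^{2k+1}d_{s+1}x_2}{x_1}-\ip{N^{2k+1}x_2}{d_s^*x_1}+\sigma^{-1}\ip{N^{2k+1}x_2}{N^{r-s}y_1}\\
&=\ip{(d_{s+k+1}-d_{s-k-1})N^kx_2}{N^{k+1}x_1}+\sigma^{-1}\ip{N^{k+1}x_2}{N^{k+r-s}y_1}.
\end{align*}
By \eqref{shift}, and since $s>r$, this gives $\eps\|x\|_{k+1}\le C\alpha+C_*\gamma$.

Now apply $N^k$ to \eqref{system}. We have $N^kd_t=d_{t+k}N^k$ and $N^kd_t^*=d_{t-k}^*N^k$, so \eqref{shift} yields
\[
\CE_s(N^kx_i)\le C\alpha^2+C_*\gamma^2\qquad(i=1,2).
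\]
Exchanging $d$ and $d^*$, we get $\CE_r(N^ky_i)\le C\beta^2+C_*\gamma^2$ in the same way. Apply Lemma \ref{witten} to $N^{-k}TN^{-k}$, where $T$ is either operator in \eqref{DS}. If $r_0$ is large enough, we obtain
\begin{equation}\label{positive}
\Rea\ip{Tx}x\ge c\alpha^2-\rho,\qquad\Rea\ip{Ty}y\ge c\beta^2-\rho\qquad(T=\Delta,S).
\end{equation}

\emph{Step 3: the extremal has bounded frequency.} For a scalar operator $a$ commuting with $d$, put $\mathbf a=a_s\oplus a_{s+1}$ and $\mathbf a'=a_r\oplus a_{r-1}$. Then $Jaw=\mathbf ax$ and $J'a^*u=\mathbf a'^*y$. By \eqref{EL},
\begin{equation}\label{state}
\ip{\mathbf ax}x=\sigma^{-1}\ip{daw}u=\sigma^{-1}\ip{dw}{a^*u}=\ip{\mathbf a'y}y.
\end{equation}
Taking $a=\Delta$ and using \eqref{positive}, we find
\begin{equation}\label{compare}
\beta^2\le C\alpha^2+\rho.
\end{equation}

Let $a,b$ be among the $p_j,q_j$. Let $Q(a,b)$ be the value of the polarization of \eqref{form} on the pairs $(aw,a^*u)$ and $(bw,b^*u)$. Computing the two mixed terms by \eqref{EL}, we get
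\begin{equation}\label{Q}
Q(a,b)=-\ip{(\mathbf b-\mathbf b^*)\mathbf ax}x+\ip{(\mathbf b'-\mathbf b'^*)\mathbf a'^*y}y.
\end{equation}

Suppose that $a$ has order $l$. The operator $A=\mathbf a-\mathbf a^*\in\Psi^{l-1}$ is skew-adjoint, so the self-adjoint part of $A\mathbf a$ is $\frac12([A,\mathbf a]+A^2)$. This lies in $\Psi^{2l-2}$ by Lemma \ref{calculus}(a). The same holds for the second term of \eqref{Q}. Since $Q(a,a)$ is real,
\[
0\le Q(p_j,p_j)\le C_*\gamma^2,\qquad 0\le Q(q_j,q_j)\le C_*(\alpha+\beta)^2.
\]
The Cauchy--Schwarz inequality for the nonnegative form $\mathcal B$ now gives $|Q(p_j,q_j)|=|Q(q_j,p_j)|\le\rho$.

On the other hand, if $b$ has order $l$, then Lemma \ref{calculus}(b) shows that
\[
b_t-(b_t)^*\equiv(b-b^*)+2t\dot b\pmod{\Psi^{l-2}}.
\]
Insert this in \eqref{Q} and form $\sum_j\bigl(Q(p_j,q_j)-Q(q_j,p_j)\bigr)$. The result is
\[
\bigl|s\ip{Sx}x-r\ip{Sy}y\bigr|\le C(\alpha^2+\beta^2)+\rho.
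\]
Together with \eqref{positive} and \eqref{compare}, this gives
\[
cs\,\alpha^2\le Cr\,\alpha^2+\rho,
\]
with $c$ and $C$ independent of $r$ and $s$. Fix $\kappa\ge2$ with $c\kappa>2C$. Then $\alpha^2+\beta^2\le\rho$, that is, $\alpha+\beta\le C_*\gamma$. Since $\|x\|=\|y\|=1$, interpolation gives
\begin{equation}\label{bounded}
\|x\|_k+\|y\|_k\le C_*.
\end{equation}

\emph{Step 4: compactness.} Suppose that $\sigma\to\infty$ along a sequence $\eps\to0$. By \eqref{bounded}, a subsequence of the vectors $x$ converges in $\sC^0\oplus\sC^0$ to a unit vector $\bar x$. The right column of \eqref{system} gives $d_s^*\bar x_1=0$ and $d_{s+1}\bar x_2=0$. The left column then shows that every $x$ is orthogonal to $\bar x$. This contradicts $x\to\bar x$.
\end{proof}

Proposition \ref{estimate} yields primitives of any prescribed finite regularity. To obtain smooth primitives, and the splitting, we need to regularize cycles.

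\begin{prp}\label{resolvent}
After enlarging $r_0$, for each $r\ge r_0$ there is $\delta_r>0$ such that the following holds for $0<\delta\le\delta_r$.

\noindent (a) Every $z\in\sC^r$ with $dz=0$ can be written as $z=da+(1+\delta^2\Delta)b$, with
\[
db=0,\qquad\|a\|_{r-k}+\delta\|b\|_{r+k}\le C_*\|z\|_r.
\]

\noindent (b) The same holds with $(d,\Delta,r)$ replaced by $(d^*,\Delta^*,-r)$.
\end{prp}
\begin{proof}
With $R=(1+\delta N^k)^{-1}$, put $d^-=Rd_rR^{-1}$, $d^+=R^{-1}d_rR$, and
\[
L=R(1+\delta^2\Delta_r)R=R^2+(1-R)M_r(1-R),\qquad M=N^{-k}\Delta N^{-k}.
\]
Then $d^-L=Ld^+$. For a constant $\tau\ge1$, to be chosen, the operator
\[
\CD(x,y)=(d^-x+\tau Ly,\ -d^+y)
\]
lies in $\Psi^1$ and has square zero. Put $\mathcal Q(v)=\|\CD v\|^2+\|\CD^*v\|^2$. We claim that
\begin{equation}\label{cone}
\|v\|^2\le C_*\mathcal Q(v)
\end{equation}
for large $r$ and small $\delta$. By Lemma \ref{fried}(a), an estimate of this kind for smooth $v$ extends to all $v$ with $v,\CD v,\CD^*v$ square integrable.

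Call a family of operators \emph{controlled} if it is a sum $T'+T''$ with the following properties. The operator $T'$ is bounded on each $\sC^j$, uniformly in $r$ and $\delta$. The operator $T''$ is bounded from each $\sC^{j-1}$ to $\sC^j$, uniformly in $\delta$ for fixed $r$. Controlled families are stable under products and adjoints.

We have $d_r-d\in\Psi^0$ and $M_r-M\in\Psi^{-1}$. By Lemma \ref{calculus} and \eqref{moll}, the families
\[
L,\qquad d^\pm-d_r,\qquad[d_r,R],\qquad[d_r^*,M_r]
\]
are controlled. Hence so is $(d^-)^*L-L(d^+)^*$. For $v=(x,y)$, the only mixed term in $\mathcal Q(v)$ is $2\tau\Rea\ip{((d^-)^*L-L(d^+)^*)y}x$. Therefore
\begin{equation}\label{cone1}
\mathcal Q(v)\ge\tfrac12\bigl(\CE_r(x)+\CE_r(y)\bigr)+\tau^2\bigl(\|L^*x\|^2+\|Ly\|^2\bigr)-C\tau\|v\|^2-C_*\|v\|_{-1}^2.
\end{equation}

Apply Lemma \ref{witten} to $M$ and $(1-R)y$, and use $\|Ry\|^2+\|(1-R)y\|^2\ge\frac12\|y\|^2$. For large $r$ this gives
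\[
\Rea\ip{Ly}y\ge c\|y\|^2-Cr^{-2}\CE_r(y)-C_*\|y\|_{-1}^2.
\]
Hence $\|y\|^2\le C\|Ly\|^2+Cr^{-2}\CE_r(y)+C_*\|y\|_{-1}^2$, and likewise for $x$ and $L^*$. If $r\ge\tau$, then \eqref{cone1} yields
\[
\tau^2\|v\|^2\le C\mathcal Q(v)+C\tau\|v\|^2+C_*\|v\|_{-1}^2.
\]
Fix $\tau>2C$, and then take $r_0\ge\tau$ large. We get $\|v\|^2\le C\mathcal Q(v)+C_*\|v\|_{-1}^2$.

If \eqref{cone} failed along a sequence $\delta\to0$, there would be unit vectors with $\mathcal Q\to0$, and they would have a nonzero weak limit $(x,y)$. On smooth vectors we have $d^\pm\to d_r$ and $L\to1$, and similarly for the adjoints. So $d_rx=-\tau y$ and $d_r^*y=\tau x$. Lemma \ref{fried}(a) permits integration by parts, which gives $-\tau\|y\|^2=\tau\|x\|^2$. This is a contradiction, and \eqref{cone} is proved.

By the usual Hilbert space argument \cite[\S4.1]{Ho}, every square integrable element of $\Ker\CD$ is the image under $\CD$ of an element whose norm is at most $C_*$ times its own. Apply this to $(RN^rz,0)$, and write the solution as $(RN^ra,\ \tau^{-1}R^{-1}N^rb)$. This proves (a). The same argument for $\CD^*$ and $(0,RN^{-r}z)$ proves (b).
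\end{proof}

\begin{proof}[Proof of Theorem \ref{core}]
Let $\mathsf Z^r$ and $\mathsf Z$ be the kernels of $d$ in $\sC^r$ and $\sC$, and let $r\ge r_0$. We verify the conditions of Lemma \ref{criterion}.

\emph{Property $(\Omega)$.} Decompose $z\in\mathsf Z^r$ as in Proposition \ref{resolvent}(a). Let $a'$ be the spectral projection of $a$ to $N\le\delta^{-1}$. The cycle $z'=b+da'$ satisfies
\[
\|z'\|_{r+k}\le C_*\delta^{-2k-1}\|z\|_r,\qquad\|z-z'\|_{r-k-2}\le C_*\delta\|z\|_r.
\]
We iterate this in two ways. Infinitely many iterations, with rapidly decreasing errors, show that
\begin{equation}\label{dense}
\mathsf Z^r\text{ lies in the closure of }\mathsf Z\text{ in }\sC^{r-k-2}.
\end{equation}
Finitely many iterations, with parameters that are suitable powers of $\delta$, followed by \eqref{dense}, show the following. For each $n$ there are $m$ and $C_n$ such that, for all $z\in\mathsf Z^r$ and $0<\delta\le1$, some $z'\in\mathsf Z$ satisfies
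\[
\|z'\|_n\le C_n\delta^{-m}\|z\|_r,\qquad\|z-z'\|_{r-k-2}\le\delta\|z\|_r.
\]
Thus $\mathsf Z$ has $(\Omega)$.

\emph{Hausdorffness.} Let $w\in\sC$. By Proposition \ref{estimate} and the Hahn--Banach theorem, there is $w'\in\sC^r$ with $dw'=dw$ and $\|w'\|_r\le C_*\|dw\|_{\kappa r}$. Applying \eqref{dense} to $w-w'$, we get
\[
\inf_{z\in\mathsf Z}\|w-z\|_{r-k-2}\le C_*\|dw\|_{\kappa r}.
\]
So $d$ is a topological isomorphism of the complete space $\sC/\mathsf Z$ onto $d\sC$, and $d\sC$ is closed. The homology is therefore a Fr\'echet quotient of $\mathsf Z$, and it has $(\Omega)$.

\emph{Property {\rm(DN)}.} For $v\in\mathsf Z$, let $|v|_r$ be the distance from $v$ to $d\sC$ in $\sC^r$. By duality,
\[
|v|_r=\sup\bigl\{|\ip vz|:\ z\in\sC^{-r},\ d^*z=0,\ \|z\|_{-r}\le1\bigr\}.
\]
Write such a $z$ as $d^*a+b+\delta^2\Delta^*b$, by Proposition \ref{resolvent}(b). Then $\ip v{d^*a}=0$, and $d^*$ annihilates $b$ and $\Delta^*b$. Hence
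\[
|v|_r\le C_*\bigl(\delta^{-1}|v|_{r-k}+\delta|v|_{r+k}\bigr)\qquad(0<\delta\le\delta_r).
\]
After enlarging $C_*$, this holds trivially for $\delta>\delta_r$ as well. Minimizing over $\delta$ gives $|v|_r^2\le C_*|v|_{r-k}|v|_{r+k}$ for all $r\ge r_0$. It follows that $|v|_{r_0+jk}^2\le C_j|v|_{r_0}|v|_{r_0+2jk}$ for all $j\ge0$, which is (DN).
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

We return to the setting of Theorem \ref{main}, in which the groups may be disconnected. For a Nash manifold $M$ with an action of $H$, let $\sC(M)$ be the complex \eqref{koszul} for $\CS(M)\wot V$. We use the following facts from \cite{AG08}. If $M_0\subset M$ is open and semialgebraic, then $\CS(M_0)$ is the closed subspace of $\CS(M)$ of functions that vanish to infinite order outside $M_0$. Tempered functions act continuously on $\CS(M)$ by multiplication. Also, $\CS(M)$ is standard for affine $M$: a closed Nash embedding in $\R^n$ and a Nash tubular neighbourhood provide a continuous linear extension operator.

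\begin{lem}\label{model}
Let $\mathbf S\subset\bH$ be a reductive subgroup and $\mathbf E$ an algebraic representation of $\mathbf S$, both defined over $\R$. Put $M=(\bH\times^{\mathbf S}\mathbf E)(\R)$. Then $\sC(M)$ is split.
\end{lem}
\begin{proof}
The space $(\bH/\mathbf S)(\R)$ is a finite union of open $H$-orbits. So $M$ is a finite disjoint union of bundles $H\times^{S'}E$, where $S'$ is a reductive subgroup acting algebraically on a real vector space $E$. It suffices to treat one such bundle. Shapiro's lemma \cite[\S6, Theorem 7.5]{CS} gives an isomorphism of topological vector spaces
\[
\RH^\CS_\bullet\bigl(H,\CS(H\times^{S'}E)\wot V\bigr)\cong\RH^\CS_\bullet\bigl(S',\CS(E)\wot V\bigr).
\]

The space $\CS(E)$ carries the oscillator representation of the metaplectic group $\mathrm{Mp}(E\oplus E^*)$. Its restriction to $\mathfrak{gl}(E)$ is the geometric action, twisted by a multiple of the trace. So, as an $\mathfrak s'$-module, $\CS(E)\wot V$ is the restriction of a Casselman--Wallach representation of $\mathrm{Mp}(E\oplus E^*)\times\R^\times\times G$ along an algebraic embedding.

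By Theorem \ref{core}, its chain complex relative to the Lie algebra of $K_{S'}$ is split. Averaging over the component group of $K_{S'}$ shows that the complex \eqref{koszul} for $S'$ is split as well. By Lemma \ref{criterion}, splitting depends only on the topological isomorphism class of the homology. Hence $\sC(H\times^{S'}E)$ is split.
\end{proof}

In order to use only finitely many slices, we compactify the quotient.

\begin{lem}\label{compact}
There are a smooth $\bH$-variety $\bX'\supset\bX$ and a good quotient $q:\bX'\to\mathbf Y$, defined over $\R$, with $\mathbf Y\subset\mathbb P^n$ projective and $\bX=q^{-1}\{y_0\ne0\}$. The set $q(\bX'(\R))$ is compact.
\end{lem}
\begin{proof}
Embed $\bX$ equivariantly as a closed subvariety of a representation, and take its projective closure. Functorial resolution of singularities \cite[Chapter 3]{Ko} gives a smooth projective $\bH$-variety $\overline\bX$, obtained by blowing up invariant centres in the boundary. Let $D_\infty$ be the pullback of the hyperplane at infinity. There is an invariant effective divisor $D_0$, supported in the boundary, such that $-D_0$ is relatively ample. For large $m$, the divisor $mD_\infty-D_0$ is ample, effective and invariant, and its support is $\overline\bX\setminus\bX$.

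Let $\bX'$ be the semistable locus for the associated linearized bundle, and let $q$ be the quotient map. Embed $\mathbf Y$ by invariant sections of a high power of the bundle, taking for $y_0$ a power of the canonical section. This proves the first assertion.

It remains to show that $q(\bX'(\R))$ is closed in $\mathbf Y(\R)$. This is a local question on $\mathbf Y$, so we may work with a closed invariant subvariety of a real representation. Give the representation a norm for which $\bH$ is self-adjoint. On a nonempty real fibre the norm attains its minimum, and a point where it does so is a minimal vector. The invariants of positive degree have no common zero among the nonzero minimal vectors \cite{KN}. By homogeneity, the quotient map is proper on the set of minimal vectors. Its image is therefore closed.
\end{proof}

The last paragraph also shows that every nonempty real fibre of $q$ contains a real point whose $\bH$-orbit is closed in the fibre.

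\begin{proof}[Proof of Theorem \ref{main}]
Put $X'=\bX'(\R)$ and $Y=\mathbf Y(\R)$. We first split $\sC(X')$, and then pass to $\sC(X)$.

Let $y\in q(X')$, and choose a real point $x$ over $y$ whose orbit is closed in the fibre. Its stabilizer $\mathbf S$ is reductive. Let $\mathbf E$ be the normal space to the orbit at $x$. Luna's slice theorem \cite{Lu} holds over $\R$ (see \cite{AG09}). It gives equivariant maps
\[
\bX'\longleftarrow\bH\times^{\mathbf S}\mathbf Z\longrightarrow\bH\times^{\mathbf S}\mathbf E,
\]
each obtained by base change from an \'etale map of quotients. An \'etale map is a local analytic isomorphism on real points. So there is a semialgebraic open neighbourhood $O$ of $y$ in $Y$ such that $q^{-1}(O)\subset X'$ is equivariantly Nash isomorphic to an open subset of $M=(\bH\times^{\mathbf S}\mathbf E)(\R)$. That subset is the preimage of an open set in the quotient, and the isomorphism covers an analytic isomorphism of the quotients.

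By compactness, finitely many such sets $O_i$ cover $q(X')$. Let $M_i$ be the corresponding models. Choose smooth functions $\chi_i$ on $\mathbb P^n(\R)$, whose restrictions to $Y$ are compactly supported in $O_i$, such that $\sum\chi_i^2=1$ on $q(X')$. Their pullbacks to $X'$ and to $M_i$ are invariant and tempered. Multiplication by them defines continuous chain maps
\[
\chi_i:\sC(X')\to\sC(M_i),\qquad\chi_i:\sC(M_i)\to\sC(X').
\]
By Lemma \ref{model}, there are continuous maps $h_i$ on $\sC(M_i)$ with $dh_id=d$. The map $h'=\sum\chi_ih_i\chi_i$ satisfies
\[
dh'd=\sum_i\chi_i\,dh_id\,\chi_i=\sum_i\chi_i^2\,d=d.
\]

Next, let $f$ be the pullback to $X'$ of $y_0^2/\sum y_i^2$. It is an invariant Nash function with values in $[0,1]$, and $X=\{f\ne0\}$. Choose $\psi\in C_c^\infty((0,\infty))$ with $\sum_{j\ge0}\psi(2^jt)^2=1$ for $0<t\le1$. Put $\psi_j=\psi(2^jf)$ and
\[
h=\sum_{j\ge0}\psi_jh'\psi_j\qquad\text{on }\sC(X).
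\]

We check that this series converges. For each continuous seminorm $|\cdot|$ on $\sC(X')$, there are an integer $m$ and a continuous seminorm $|\cdot|'$ such that
\[
|\phi(2^jf)v|\le C_\phi\,2^{jm}|v|'\qquad\text{for all }\phi\in C_c^\infty(\R).
\]
Take $\phi(t)=t^l\psi(t)$. Multiplication by $f^{-l}$ is continuous on $\sC(X)$, so
\[
|\psi_jv|\le C_l\,2^{j(m-l)}|f^{-l}v|'\qquad(v\in\sC(X),\ l\ge0).
\]
Thus $\psi_jv$ decreases faster than any power of $2^{-j}$, with bounds continuous in $v$. Hence the series defining $h$ converges absolutely to a continuous operator, with values in the closed subspace $\sC(X)\subset\sC(X')$. In the same way $\sum\psi_j^2v=v$ on $\sC(X)$. As before, $dhd=\sum\psi_j^2d=d$. This proves (a).

By (a), the complex is the topological direct sum of its homology and a contractible complex. Its transpose is the cochain complex of $W'$, and (b) follows.
\end{proof}

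\begin{proof}[Proof of Corollary \ref{nil}]
(a) By Shapiro's lemma, the space in question is topologically isomorphic to $\RH^\CS_\bullet(H,W\wot\sigma')$, where $\sigma'$ is parabolically induced from a twist of $\sigma$. This is a Casselman--Wallach representation of $H$, so Theorem \ref{main} applies.

(b) Let $n=\dim\fu$, and let $F$ be an irreducible representation of $K_H$. Letting $\fu$ and $K_H$ act on $\CS(H)$ by right translation, form the complex of representations of $H$
\[
\mathcal A^j=\bigl(\wedge^j\fu^*\otimes\CS(H)\otimes F\bigr)^{K_H}\qquad(0\le j\le n).
\]
It is the Dolbeault complex, with Schwartz coefficients, of a homogeneous holomorphic bundle on the bounded symmetric domain $D=H/K_H$. Its transpose is the Dolbeault complex of tempered currents with values in the Serre dual bundle.

The transpose is exact in positive degrees. Indeed, a properly supported invariant parametrix shows that a closed tempered current is cohomologous to a smooth form of moderate growth. The automorphy factor trivializes the bundle with moderate growth. One then solves $\bar\partial$ by H\"ormander's theorem \cite[Theorem 4.4.2]{Ho} on the convex domain $D$, with a weight $-m\log\operatorname{dist}(\cdot,\partial D)$.

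By the closed range theorem, we obtain an exact sequence of nuclear Fr\'echet representations
\[
0\to\mathcal A^0\to\cdots\to\mathcal A^n\to\sigma_F\to0.
\]
The dual of $\sigma_F$ consists of holomorphic sections of a homogeneous bundle with irreducible fibre. So $\sigma_F$ is admissible and has an infinitesimal character, and it is a Casselman--Wallach representation.

Tensor the sequence with $W$, which preserves exactness, and apply \eqref{koszul}. By Shapiro's lemma, $\mathcal A^j\wot W$ has homology only in degree zero, where it is $(\wedge^j\fu^*\otimes W\otimes F)^{K_H}$. So the total complex built from $\mathcal A^\bullet\wot W$ maps by continuous quasi-isomorphisms both to $(\wedge^\bullet\fu^*\otimes W\otimes F)^{K_H}$ and to the Koszul complex of $\sigma_F\wot W$. By the open mapping theorem, a continuous quasi-isomorphism of Fr\'echet complexes induces homeomorphisms on homology. Hence
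\[
\bigl(\RH^j(\fu,W)\otimes F\bigr)^{K_H}\cong\RH^\CS_{n-j}(H,\sigma_F\wot W)
\]
as topological vector spaces. The right side is Hausdorff by Theorem \ref{main}.
\end{proof}

\begin{thebibliography}{AGKL}

\bibitem[AG08]{AG08} A. Aizenbud and D. Gourevitch, \emph{Schwartz functions on Nash manifolds}, Int. Math. Res. Not. (2008), rnm155.

\bibitem[AG09]{AG09} A. Aizenbud and D. Gourevitch, \emph{Generalized Harish-Chandra descent, Gelfand pairs, and an Archimedean analog of Jacquet--Rallis's theorem}, Duke Math. J. 149 (2009), 509--567.

\bibitem[AGKL]{AGKL} A. Aizenbud, D. Gourevitch, B. Kr\"otz and G. Liu, \emph{Hausdorffness for Lie algebra homology of Schwartz spaces and applications to the comparison conjecture}, Math. Z. 283 (2016), 979--992; erratum, 993--994.

\bibitem[BaC]{BaC} Y. Bao and Y. Chen, \emph{Homological finiteness of representations of almost linear Nash groups}, arXiv:2011.09132.

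\bibitem[BrC]{BrC} T. Bratten and S. Corti, \emph{A simple proof of the algebraic version of a conjecture by Vogan}, J. Lie Theory 18 (2008), 83--91.

\bibitem[CS]{CS} Y. Chen and B. Sun, \emph{Schwartz homologies of representations of almost linear Nash groups}, J. Funct. Anal. 280 (2021), 108817.

\bibitem[FS]{FS} F. Faure and J. Sj\"ostrand, \emph{Upper bound on the density of Ruelle resonances for Anosov flows}, Comm. Math. Phys. 308 (2011), 325--364.

\bibitem[GX]{GX} Z. Geng and H. Xue, \emph{Casselman--Wallach property for homological theta lifting}, arXiv:2601.14832.

\bibitem[H\"o]{Ho} L. H\"ormander, \emph{An introduction to complex analysis in several variables}, 3rd ed., North-Holland, 1990.

\bibitem[JSY]{JSY} F. Januszewski, B. Sun and H. Ying, \emph{Hausdorffness of certain nilpotent cohomology spaces}, arXiv:2501.02799.

\bibitem[KN]{KN} G. Kempf and L. Ness, \emph{The length of vectors in representation spaces}, Lecture Notes in Math. 732, Springer, 1979, 233--243.

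\bibitem[KoN]{KoN} J. J. Kohn and L. Nirenberg, \emph{Non-coercive boundary value problems}, Comm. Pure Appl. Math. 18 (1965), 443--492.

\bibitem[Ko]{Ko} J. Koll\'ar, \emph{Lectures on resolution of singularities}, Princeton University Press, 2007.

\bibitem[Lu]{Lu} D. Luna, \emph{Slices \'etales}, M\'em. Soc. Math. France 33 (1973), 81--105.

\bibitem[MV]{MV} R. Meise and D. Vogt, \emph{Introduction to functional analysis}, Oxford University Press, 1997.

\bibitem[Sa]{Sa} Y. Sakellaridis, \emph{The Schwartz space of a smooth semi-algebraic stack}, Selecta Math. 22 (2016), 2401--2490.

\bibitem[Sh]{Sh} M. Shubin, \emph{Pseudodifferential operators and spectral theory}, 2nd ed., Springer, 2001.

\bibitem[Vo]{Vo} D. Vogan, \emph{Unitary representations and complex analysis}, Lecture Notes in Math. 1931, Springer, 2008, 259--344.

\bibitem[Wa]{Wa} N. Wallach, \emph{Real reductive groups I, II}, Academic Press, 1988, 1992.

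\bibitem[Wi]{Wi} E. Witten, \emph{Supersymmetry and Morse theory}, J. Differential Geom. 17 (1982), 661--692.

\bibitem[XY]{XY} J. Xiao and J. Yu, \emph{A proof of Casselman's comparison conjecture}, arXiv:2611.25367.

\end{thebibliography}

\end{document}
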